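\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{op}{Open Problem}
\DeclareMathOperator{\asf}{asf}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\MakeUppercase{Average Stretch Factor: This Is How Low It Goes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For constant $d\ge2$, every set of $n$ points in $\R^d$ is the vertex set of a graph with $O(n)$ edges and average stretch factor $1+O(n^{-1/(2d-2)})$. This bound is optimal. It improves the bound $1+O((\log n/n)^{1/(2d+1)})$ of Dujmovi\'c, Morin, and Smid, and it removes all logarithmic factors, in both size and stretch, from a recent result of Bhowmick, Milenkovi\'c, and Solomon. We also determine the tradeoff for graphs that are almost trees. With $n-1+m$ edges and $2\le m\le cn^2$, the best possible guarantee is $1+\Theta(m^{-1/(2d-2)})$ for every $d\ge3$. In the plane there is a threshold at $2n$ edges: for fixed $\gamma>0$, the best guarantee is $1+\Theta(\sqrt{\log m/m})$ if $m\le(1-\gamma)n$ and $1+\Theta(1/\sqrt m)$ if $m\ge(1+\gamma)n$.
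\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ points in $\R^d$, where $d\ge2$ is a constant, and let $G$ be a connected graph on $V$ in which each edge is as long as the segment joining its ends. Write $\|uw\|$ for Euclidean distance and $\|uw\|_G$ for distance in $G$. The \emph{average stretch factor} of $G$ is
\[
  \asf(G)=\binom n2^{-1}\sum_{\{u,w\}\in\binom V2}\frac{\|uw\|_G}{\|uw\|}\enspace.
\]
If every ratio in this sum is at most $t$, then $G$ is a \emph{$t$-spanner}.

Connectivity alone requires $n-1$ edges. We ask how close to $1$ the average stretch factor can be brought with $m$ further edges. That is, we study
\[
  a_d(n,m)=\sup_{V\subset\R^d,\ |V|=n}\ \ \min_{G=(V,E),\ |E|\le n-1+m}\ \asf(G)-1\enspace.
\]

\subsection{New Results and Outline}

\begin{thm}\label{thm:main}
For every $d\ge2$ there is a $c>0$ such that, for every fixed $\gamma\in(0,1)$, all sufficiently large $n$, and all $2\le m\le cn^2$,
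\[
 a_d(n,m)=\begin{cases}
   \Theta(m^{-1/(2d-2)}) & \text{if $d\ge3$,}\\
   \Theta(1/\sqrt m) & \text{if $d=2$ and $m\ge(1+\gamma)n$,}\\
   \Theta(\sqrt{\log m/m}) & \text{if $d=2$ and $m\le(1-\gamma)n$.}
 \end{cases}
\]
The implied constants depend only on $d$ and $\gamma$.
\end{thm}

In particular, the best guarantee with $O(n)$ edges is $1+\Theta(n^{-1/(2d-2)})$ in every dimension $d\ge2$.

Section~\ref{sec:construction} proves the upper bound when $m$ is at least a large constant times $n$. Section~\ref{sec:sparser} reduces smaller values of $m$ to that case. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:discussion} lists what remains open.

\subsection{Relation to Previous Work}

Dujmovi\'c, Morin, and Smid \cite{dms} obtained average stretch factor $1+O((\log n/n)^{1/(2d+1)})$ with $O(n)$ edges, and proved a planar lower bound of $1+\Omega(1/\sqrt n)$. The idea of sending points to hubs and joining the hubs by highways, which we use in Section~\ref{sec:sparser}, comes from their paper.

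The closest work is that of Bhowmick, Milenkovi\'c, and Solomon \cite{bms}, who found the correct exponent. For $m\ge n$ they construct, in $\widetilde O(m)$ time, a graph with $\widetilde O(m)$ edges and average stretch factor $1+\widetilde O(m^{-1/(2d-2)})$, where $\widetilde O$ hides polylogarithmic factors. They also show, using two parallel grids, that this is tight up to such factors.

Section~\ref{sec:construction} has the same outline as their construction: shifted quadtrees, heavy paths, and a graph with small additive error in each cell. Three new ingredients remove the logarithms: (1)~a local graph whose size and error are both convergent sums over scales; (2)~a cheaper local graph for destinations that lie in a small ball; and (3)~a charging argument that spends $O(1)$ edges per point, on average, over all heavy paths. Neither \cite{dms} nor \cite{bms} gives bounds tailored to graphs with close to $n$ edges.

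At the sparse extreme, Abraham, Bartal, and Neiman \cite{abn} proved that $a_d(n,0)=O(1)$; their result holds in every metric space. Theorem~\ref{thm:main} interpolates between this and the case of linearly many extra edges. We use their theorem, the sparse spanners of Aronov et al.\ \cite{aronov}, the shifting lemma of Chan \cite{chan}, and the density nets of Chan, Dinitz, and Gupta \cite{cdg}. We also rely on the familiar fact that a small sideways displacement has only quadratic cost, which is exploited, for example, in the Steiner spanners of Le and Solomon \cite{ls}.

\section{The Construction}\label{sec:construction}

We will need a weighted form of the problem. Let $\ex_G(u,w)=\|uw\|_G/\|uw\|-1$, with $\ex_G(u,u)=0$. For a probability measure $\mu$ on $V$, let
\[
  \ex_\mu(G)=\sum_{u,w\in V}\mu(u)\mu(w)\ex_G(u,w)\enspace.
\]
If $\mu$ is uniform, then $\asf(G)-1=\frac n{n-1}\ex_\mu(G)$. Balls $B(p,r)$ are closed and logarithms are binary. A set is \emph{separated} if its pairwise distances are at least $1$.

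For a unit vector $e$, let $\phi_e(v)=\|v\|-\langle v,e\rangle\ge0$. If $e$ points from $u$ to $w$, then the length of a path from $u$ to $w$ is $\|uw\|$ plus the sum of $\phi_e$ over its steps. Expanding $2\lambda\|v\|\le\lambda^2+\|v\|^2$ gives
\begin{equation}\label{eq:quadratic}
  \phi_e(\lambda e+\zeta)\le\frac{\|\zeta\|^2}{2\lambda}\qquad(\lambda>0,\ \zeta\in\R^d)\enspace.
\end{equation}

\subsection{Tubes}

With $K=\theta=1$, the next lemma says that $O(L^{2d-2})$ edges preserve all distances in a separated subset of $B(0,L)$ up to an additive constant.

\begin{lem}\label{lem:tubes}
Let $L,K\ge1$, let $0<\theta\le1$, and let $S\subset B(0,L)$ be separated. There is a graph $\Gamma$ on $S$ with
\[
  O\bigl(K^d|S|+(\theta+K^{-2/3})^{d-1}L^{2d-2}\bigr)
\]
edges such that $\|uw\|_\Gamma\le\|uw\|+O(1)$ for all $u\in S$ and $w\in S\cap B(0,\theta L)$.
\end{lem}

\begin{proof}
By taking a union of $d$ graphs, we may restrict attention to pairs $u,w$ that differ most in the first coordinate. Write points as $(x,y)\in\R\times\R^{d-1}$, and write $|\cdot|$ for the maximum norm on $\R^{d-1}$. The line through $u$ and $w$ is the graph of an affine function $\ell$ whose slope has norm at most $1$. Thus $|\ell(0)|\le2\theta L$.

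\paragraph{Intervals and Tubes.}
Let $a<b$ be the first coordinates of the two points. Put $\alpha=\lfloor a\rfloor$, $\beta=\lfloor b\rfloor+1$, and $\rho(x)=1+\min\{x-\alpha,\beta-x\}$. Let $I_1,\ldots,I_k$, from left to right, be the maximal half-open dyadic intervals $I\subseteq[\alpha,\beta)$ whose length satisfies $|I|\le\inf_I\rho$. Unit intervals qualify, so the $I_j$ partition $[\alpha,\beta)$ and have length at least $1$. By maximality,
\begin{equation}\label{eq:whitney}
  |I_j|\le\rho(x)\le4|I_j|\qquad\text{for $x$ in the closure of $I_j$.}
\end{equation}
Hence consecutive lengths differ by a factor of at most $4$, and each length occurs $O(1)$ times. Also $|I_1|=|I_k|=1$.

For $I=I_j$, let $\sigma=|I|^{1/3}$. Round the values of $\ell$ at the two ends of $I$ to nearest points of $\sigma\mathbb Z^{d-1}$, and let $q$ be the affine function with these rounded values. The \emph{tube} over $I$ is
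\[
  T_j=\{(x,y):x\in I,\ |y-q(x)|\le3\sigma/2\}\enspace.
\]
It contains all points over $I$ with $|y-\ell(x)|\le\sigma$, and only points with $|y-\ell(x)|\le2\sigma$. A tube is \emph{occupied} if it meets $S$. In each occupied tube we fix one \emph{representative} from $S$, which is used by all pairs that give rise to this tube.

\paragraph{The Path.}
Both $T_1$ and $T_k$ are occupied. Start at $T_1$ and, for as long as possible, \emph{hop} from the current tube $T_i$ to the first occupied tube $T_j$ with $j\ge i+2$. This process ends at $T_{k-1}$ or $T_k$, so the first and last representatives are within $O(1)$ of the two given points. The graph $\Gamma$ has an edge between the two representatives of every hop of every pair. It also has all edges of length at most $CK$, for a large constant $C$; there are $O(K^d|S|)$ of these.

Consider a hop from a tube $T$ over $I$ to a tube $T'$ over $I'$. Let $r=|I|=\sigma^3$ and $r'=|I'|=\sigma'^3$. Let $[x_1,x_2)$ be the gap between $I$ and $I'$, and let $\Delta=x_2-x_1$. The gap contains a neighbour of each of $I$ and $I'$, so $r,r'\le4\Delta$. By \eqref{eq:quadratic}, the hop lengthens the path by $O((\sigma+\sigma')^2/\Delta)=O(r^{-1/3})$. Each $r\in\{1,2,4,\ldots\}$ occurs $O(1)$ times, so $\|uw\|_\Gamma\le\|uw\|+O(1)$.

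\paragraph{Counting Hops.}
Hops with $\Delta\le K$ have length $O(K)$ and are already counted. Fix $r$ and $r'$. For each hop $(T,T')$ with these lengths and with $\Delta>K$, fix one pair that uses it, with its functions $\ell$ and $\rho$. Let $W(T,T')$ be the set of all $(f,x)$, where $f:\R\to\R^{d-1}$ is affine, such that
\[
 |f(x_1)-\ell(x_1)|\le\frac\sigma{16},\qquad
 |f(x_2)-\ell(x_2)|\le\frac{\sigma'}{16},\qquad
 x_2-\frac\Delta4\le x\le x_2-\frac\Delta8\enspace.
\]
Use $f(0)$, the slope of $f$, and $x$ as coordinates. Since $\Delta\le2L$, the volume of $W(T,T')$ is
\begin{equation}\label{eq:volume}
  \Theta\bigl((\sigma\sigma'/\Delta)^{d-1}\Delta\bigr)=\Omega\bigl((\sigma\sigma')^{d-1}L^{2-d}\bigr)\enspace.
\end{equation}
The slopes of $f$ and $\ell$ differ by $O(\Delta^{-2/3})$, and $|f(0)-\ell(0)|=O(L\Delta^{-2/3})$. So all the sets $W(T,T')$ lie in one region of volume $O((\theta+K^{-2/3})^{d-1}L^d)$. We show below that each $(f,x)$ lies in $O(1)$ of them. With \eqref{eq:volume}, this bounds the number of hops by
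\[
  O\bigl((\theta+K^{-2/3})^{d-1}L^{2d-2}(rr')^{-(d-1)/3}\bigr)\enspace,
\]
and summing over $r,r'\in\{1,2,4,\ldots\}$ proves the lemma.

\paragraph{Bounded Overlap.}
Let $(f,x)\in W(T,T')$. Since $f-\ell$ is affine and $r,r'\le4\Delta$, we have $|f-\ell|\le\sigma$ on $I$ and $|f-\ell|\le\sigma'$ on $I'$. For the same reason, when $0\le\tau\le\Delta$,
\begin{equation}\label{eq:drift}
 |(f-\ell)(x_1+\tau)|\le\sigma+\tau^{1/3}/8,\qquad
 |(f-\ell)(x_2-\tau)|\le\sigma'+\tau^{1/3}/8\enspace.
\end{equation}
We claim that no point $(\xi,y)\in S$ satisfies either of the following:
\begin{enumerate}
\item[(i)] $x_1+2^{15}r\le\xi\le x$ and $|y-f(\xi)|\le3\sigma$;
\item[(ii)] $x\le\xi\le x_2-2^{15}r'$ and $|y-f(\xi)|\le3\sigma'$.
\end{enumerate}
Suppose one does. Put $\tau=\xi-x_1$ in case (i) and $\tau=x_2-\xi$ in case (ii). By \eqref{eq:drift}, $|y-\ell(\xi)|\le\tau^{1/3}/4$. Also $\tau\le7\Delta/8$, so $\rho(\xi)\ge\min\{\tau,\Delta-\tau\}\ge\tau/7$. By \eqref{eq:whitney}, the interval $I''$ of the partition that contains $\xi$ has $|I''|\ge\tau/28$. Therefore the tube over $I''$ contains $(\xi,y)$ and is occupied. By the definition of a hop, $I''$ must be the interval immediately after $I$.

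In case (i) this is impossible, because that interval has length at most $4r<\tau$. In case (ii), $|I''|\le\rho(\xi)\le4r'+\tau\le2\tau$. Then $\Delta\le|I''|+\tau\le3\tau\le3\Delta/4$, which is also impossible. This proves the claim.

Let $\xi_-$ be the largest first coordinate, not exceeding $x$, of a point $(\xi,y)\in S$ with $|y-f(\xi)|\le3\sigma$. The representative of $T$ is such a point, so the claim gives $x_1-r\le\xi_-\le x_1+2^{15}r$. Since $\xi_-$ depends only on $f$, $x$, and $r$, there are $O(1)$ choices for $I$. Given $I$, the tube $T$ is determined by two points of $\sigma\mathbb Z^{d-1}$ within $O(\sigma)$ of known values of $f$. So there are $O(1)$ choices for $T$. The same argument, using (ii), applies to $T'$.
\end{proof}

\subsection{Serving One Cube}

Fix a $2$-spanner $G_0$ of $V$ with $O(n)$ edges \cite{ns}.

\begin{lem}\label{lem:cube}
Let $Q$ be a cube of side $R$.
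\begin{enumerate}
\item[(a)] For any $\eta>0$, one can add $O(\eta^{-(2d-2)})$ edges to $G_0$ so that all $u,w\in V\cap Q$ are joined by a path of length $\|uw\|+O(\eta R)$.
\item[(b)] Let $0<\eta,\theta\le1$, let $z\in V\cap Q$, and let $A\subseteq V\cap Q$ be covered by $N$ cubes of side $\eta R$. One can add $O(N+\theta^{1/12}\eta^{-(2d-2)})$ edges to $G_0$ so that the same conclusion holds for all $u\in A$ and $w\in V\cap B(z,\theta\sqrt dR)$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale so that $\eta R=1$ and put $L=\sqrt d/\eta$. Because of $G_0$, we may replace either endpoint by a point of $V$ at distance $O(1)$ from it. In (a), no edges are needed if $\eta\ge1$. Otherwise apply Lemma~\ref{lem:tubes}, with $K=\theta=1$, to a maximal separated subset of $V\cap Q$.

For (b), take $z=0$ and keep one point of $A$ from each covering cube, so that $|A|\le N$. If $\theta L\le1$, it suffices to join each point of $A$ to $z$. So assume $\theta L>1$.

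Partition the unit sphere into $O(L^{d-1})$ parts of diameter at most $1/L$, and cover $[0,L]$ by $O(\sqrt\theta L)$ disjoint intervals of length $\theta^{-1/2}$. Classify the points of $A\setminus B(0,\sqrt\theta L)$ by direction and norm. There are $O(\sqrt\theta L^d)$ classes. Join each such point $u$ to the \emph{leader} $u'$ of its class, a fixed member of least norm.

Let $u''$ be the point of the segment from $0$ to $u$ with $\|u''\|=\|u'\|$. Then $\|u'u''\|\le1$. As a point $p$ moves from $u$ to $u''$ at unit speed, we have $\|w\|\le\sqrt\theta\|p\|$, so $\|pw\|$ decreases at rate at least $\sqrt{1-\theta}\ge1-\theta$. Since $\|uu''\|\le\theta^{-1/2}$, it follows that
\[
  \|uu'\|+\|u'w\|\le\|uw\|+3\enspace.
\]

It remains to connect the leaders, and the points of $A\cap B(0,\sqrt\theta L)$, to the destinations. Let $S$ be a maximal separated subset of the union of the leaders and $V\cap B(0,\sqrt\theta L)$. Then $|S|=O(\sqrt\theta L^d)$, and every destination is within distance $1$ of $S\cap B(0,2\theta L)$. Apply Lemma~\ref{lem:tubes} with $\min\{1,2\theta\}$ in place of $\theta$ and with $K=\theta^{-1/(4d)}$. It uses
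$O(\theta^{1/4}L^d+\theta^{(d-1)/(6d)}L^{2d-2})=O(\theta^{1/12}L^{2d-2})$ edges.
\end{proof}

\subsection{The Graph $G$}

Let $\mu$ be a probability measure on $V$ and let $0<\eps\le1$. Averaging $\mu$ with the uniform measure decreases $\ex_\mu$ by a factor of at most $4$. We may therefore assume that $\mu(u)\ge1/(2n)$ for all $u\in V$.

\paragraph{Quadtrees.}
Scale and translate $V$ into $[0,1)^d$. Chan's shifting lemma \cite{chan} (see also \cite[Lemma~4.1]{bms}) provides at most $d+2$ translates of $[0,2)^d$, each containing $V$, with the following property. Any distinct $u,w\in V$ lie in a common cell, of side at most $2(d+2)\|uw\|$, in the infinite quadtree of one of these translates. We carry out what follows in each of these quadtrees, ignoring cells that do not meet $V$.

\paragraph{Heavy Paths.}
Link each cell to one of its children of largest measure. This partitions the cells into infinite \emph{heavy paths}. A heavy path $P$ consists of cells $Q_{P,0}\supset Q_{P,1}\supset\cdots$ that shrink to a point $z_P\in V$. Let $R_{P,j}$ be the side of $Q_{P,j}$, and let $t_P=\mu(Q_{P,0})$.

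Write $P'\prec P$ if $Q_{P',0}\subsetneq Q_{P,0}$; in this case $t_{P'}\le t_P/2$. Hence a given $P'$ satisfies $P'\prec P$ for at most $\log(1/t_{P'})$ paths $P$. Also, the paths with $t/2<t_P\le t$ have disjoint top cells, so there are at most $2/t$ of them. Thus
\begin{equation}\label{eq:paths}
   \sum_P t_P^{\,b}=O(1)\qquad\text{for every fixed $b>1$.}
\end{equation}

\paragraph{Rings.}
The \emph{rings} of $P$ are the sets $A_{P,j}=V\cap Q_{P,j}\setminus Q_{P,j+1}$. Put
\[
  s_{P,j}=\mu(A_{P,j})/t_P\qquad\text{and}\qquad\eta_P=\eps\,t_P^{-3/4}\enspace.
\]
Call $P$ \emph{active} if $\eta_P\le1$. The graph $G$ consists of $G_0$ and, for every nonempty ring $A_{P,j}$ of every active path, the edges given by
\begin{enumerate}
\item Lemma~\ref{lem:cube}(a) for $Q=Q_{P,j}$ and $\eta=\eta_P/\sqrt{s_{P,j}}$; and
\item Lemma~\ref{lem:cube}(b) for $Q=Q_{P,j}$, $A=A_{P,j}$, $z=z_P$, $\eta=\eta_P$, and $\theta=s_{P,j}^{12}$.
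\end{enumerate}

\subsection{An Illustrative Example}

To see the purpose of the two kinds of edges, take $d=2$ and suppose that the root path has $h=\log(1/\eps)$ consecutive rings of measure $1/h$. With $O(\eps^{-2})$ edges shared equally among the rings, Lemma~\ref{lem:cube}(a) gives relative error only $O(\eps\sqrt h)$. The graph $G$ accepts this error for pairs whose rings are $O(\log h)$ levels apart, and these pairs have measure $O(\log h/h)$. For every other pair, the inner point lies in a ball that is very small compared with the outer ring. Lemma~\ref{lem:cube}(b) then gives error $O(\eps)$ within the same budget.

\subsection{The Proof}

\begin{thm}\label{thm:weighted}
For every set $V$ of $n$ points in $\R^d$, every probability measure $\mu$ on $V$, and every $0<\eps\le1$, there is a $2$-spanner $G$ of $V$ with $O(n+\eps^{-(2d-2)})$ edges and $\ex_\mu(G)=O(\eps)$.
\end{thm}

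\begin{proof}
Assign each pair of distinct points to a quadtree in which their smallest common cell has side $O(\|uw\|)$. It suffices to treat one quadtree. If that cell is $Q_{P,j}$, we charge the pair to $P$ and name its points so that $u\in A_{P,j}$. The pairs charged to $P$ have measure at most $t_P^2$.

\paragraph{Type 1 Pairs: $P$ is not active.}
Here $G_0$ gives $\ex_G(u,w)\le1\le\eta_P$.

\paragraph{Type 2 Pairs: $P$ is active and $\|wz_P\|\le s_{P,j}^{12}\sqrt dR_{P,j}$.}
The second kind of edges gives $\ex_G(u,w)=O(\eta_P)$.

\paragraph{Type 3 Pairs: all others.}
Here $w\in A_{P,i}$ for some $i\ge j$. Since $\|wz_P\|\le\sqrt dR_{P,i}$, we have $s_{P,j}^{12}<2^{j-i}$. The first kind of edges gives $\ex_G(u,w)=O(\eta_P/\sqrt{s_{P,j}})$. For fixed $w$, the points $u\in A_{P,j}$ therefore contribute $O(t_P\eta_P\sqrt{s_{P,j}})$ to $\sum_u\mu(u)\ex_G(u,w)$. Summing over the relevant $j$ gives
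\[
  O\Bigl(t_P\eta_P\sum_{j\le i}2^{(j-i)/24}\Bigr)=O(t_P\eta_P)\enspace.
\]

Altogether, $P$ contributes $O(t_P^2\eta_P)=O(\eps t_P^{5/4})$. By \eqref{eq:paths}, $\ex_\mu(G)=O(\eps)$.

\paragraph{The Number of Edges.}
From now on, all paths are active. Let $N_{P,j}$ be the least number of cubes of side $\eta_PR_{P,j}$ that cover $A_{P,j}$. This ring receives $O(N_{P,j}+s_{P,j}\eta_P^{-(2d-2)})$ edges. The second terms sum to at most $\eps^{-(2d-2)}\sum_Pt_P^{3/2}=O(\eps^{-(2d-2)})$. Since $d\le2d-2$, it remains to prove that
\[
   \sum_{P,j}N_{P,j}=O(n+\eps^{-d})\enspace.
\]

Call a ring of $P$ \emph{small} if its measure is less than $t_P^{5/4}$. At most $t_P^{-1/4}$ rings of $P$ are not small, and each needs $O(\eta_P^{-d})=O(\eps^{-d}t_P^{3/2})$ cubes. By \eqref{eq:paths}, these rings contribute $O(\eps^{-d})$ in total. We cover each point $u$ of a small ring $A_{P,j}$ according to the first of the following cases that applies.
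\begin{enumerate}
\item \emph{$u$ lies in no small ring of any $P'\prec P$.} Give $u$ its own cube. The top cells containing $u$ are nested, so this happens at most once for each $u$. The total is at most $n$.

\item \emph{$u$ lies in a small ring $A_{P',j'}$ with $P'\prec P$ and $j'\le2\log(1/t_{P'})$.} Again give $u$ its own cube. A small ring of $P'$ has at most $2nt_{P'}^{5/4}$ points. Accounting for the choices of $j'$ and $P$, the total is at most
\[
  \sum_{P'}2nt_{P'}^{5/4}\bigl(1+2\log(1/t_{P'})\bigr)\log(1/t_{P'})=O(n)\enspace.
\]

\item \emph{$u$ lies in a small ring $A_{P',j'}$ with $P'\prec P$ and $j'>2\log(1/t_{P'})$.} For fixed $P'$ and $P$, all such points lie in one cell of side at most $t_{P'}^2R_{P',0}$. They also lie in a single ring $A_{P,j}$, and $\eta_PR_{P,j}\ge\eps R_{P',0}$. So $O(1+(t_{P'}^2/\eps)^d)$ cubes cover them. An active path has $t_{P'}\ge\eps^{4/3}$, so there are $O(\eps^{-4/3})$ active paths. The total is
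\[
  O\Bigl(\sum_{P'}\bigl(1+t_{P'}^{2d}\eps^{-d}\bigr)\log(1/t_{P'})\Bigr)
  =O\bigl(\eps^{-4/3}\log(1/\eps)+\eps^{-d}\bigr)=O(\eps^{-d})\enspace.\qedhere
\]
\end{enumerate}
\end{proof}

\section{Sparser Graphs}\label{sec:sparser}

We now reduce the $O(n)$ term in Theorem~\ref{thm:weighted} by applying that theorem only to a small set of hubs. Throughout this section, $\mu$ is uniform and $1/n<\eps\le1/256$.

\subsection{Hubs}

A \emph{level} is a number $t\in\{1,1/2,1/4,\ldots\}$ with $t\ge\eps$. Let $r_t(u)>0$ be the least radius $r$ with $\mu(B(u,r))\ge t$. Define
\[
  \eta_t=\eps t^{-3/4},\qquad
  \delta(u)=\min_t\eta_tr_t(u),\qquad
  D(u,w)=\max\{\|uw\|,\delta(u)\}\enspace.
\]
Each $r_t$ is $1$-Lipschitz and $\eta_t\le1/4$, so $\delta$ is $\frac14$-Lipschitz. An additive error of $\delta(u)$ at $u$ is affordable, in the sense that
\begin{equation}\label{eq:afford}
  \sum_w\mu(w)\frac{\delta(u)}{D(u,w)}=O(\eps),
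  \qquad\text{and in particular}\qquad\mu(B(u,\delta(u)))=O(\eps)\enspace.
\end{equation}
To see this, classify $w$ by the largest level $t$ with $r_t(u)\le\|uw\|$. The class of $t$ has measure at most $2t$ and contributes at most $2t\eta_t=2\eps t^{1/4}$. The points with no such level have measure less than $2\eps$.

A hub need not be near the points that use it; it only has to be roughly on the way to most destinations. Let $\dtr(u,h,w)=\|uh\|+\|hw\|-\|uw\|$ be the detour through $h$. It is $2$-Lipschitz in each argument. For $\Lambda\in\{1,\infty\}$, let
\[
  \cost_\Lambda(u,h)=\sum_w\mu(w)\min\Bigl\{\Lambda,\frac{\dtr(u,h,w)}{D(u,w)}\Bigr\}\enspace.
\]
We use $\Lambda=1$ when a spanner is available to limit the stretch of every pair.

\begin{lem}\label{lem:hubs}
For each $\Lambda\in\{1,\infty\}$ there are a set $H\subseteq V$ and a map $h:V\to H$ such that $\cost_\Lambda(u,h(u))=O(\eps)$ for every $u\in V$ and $|H|=O(\kappa\eps^{-d})$. Here $\kappa=\log(1/\eps)$ if $d=2$ and $\Lambda=\infty$, and $\kappa=1$ otherwise.
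\end{lem}

\begin{proof}
For each level $t$, form a density net \cite{cdg}: scan $V$ by increasing $r_t$, and keep $z$ if $B(z,r_t(z))$ is disjoint from the balls of the points already kept. At most $1/t$ points are kept, and every $u$ is within $2r_t(u)$ of one of them. Put each $u$ in a \emph{group} $(t,z)$, where $\delta(u)=\eta_tr_t(u)$ and $z$ is a point kept at level $t$ with $\|uz\|\le2r_t(u)$. It suffices to use $O(\kappa\eta_t^{-d})$ hubs in each group, because $\sum_tt^{-1}\eta_t^{-d}\le\eps^{-d}\sum_tt^{1/2}=O(\eps^{-d})$.

\paragraph{Choosing the Hubs.}
Fix a group $(t,z)$. Write $\eta=\eta_t$, and let $R$ be the largest value of $r_t$ in the group. Take a maximal set of unit vectors at pairwise distance at least $\eta$, called \emph{axes}. Assign each $u$ in the group to an axis within $\eta$ of the direction of $u-z$ (to any axis if $u=z$).

Scan the points of each axis by increasing distance from $z$. The first is a hub. For a later point $u$, let $h$ be the most recent hub of this axis. If $\cost_\Lambda(u,h)\le C\eps$, where $C$ is a large constant, set $h(u)=h$. Otherwise make $u$ a hub. Each hub is mapped to itself, at cost $0$.

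\paragraph{One Axis.}
Fix an axis $e$ and put $p(x)=z+xe$. Let $u_0,u_1,\ldots$ be its hubs, at distances $x_0\le x_1\le\cdots\le2R$ from $z$. For $w\in V$ and $i\ge1$, define
\[
  F(x)=x-\|p(x)w\|,\qquad
  M_i=\max\{\|p(x_i)w\|,\eta x_i\},\qquad
  c_i(w)=\min\Bigl\{\Lambda,\frac{F(x_i)-F(x_{i-1})}{M_i}\Bigr\}\enspace.
\]
The numerator equals $\dtr(p(x_i),p(x_{i-1}),w)$. The points $u_i$ and $u_{i-1}$ are within $\eta x_i\le2\delta(u_i)$ of $p(x_i)$ and $p(x_{i-1})$, respectively. Hence
\[
  \dtr(u_i,u_{i-1},w)\le F(x_i)-F(x_{i-1})+8\delta(u_i)\qquad\text{and}\qquad M_i\le3D(u_i,w)\enspace.
\]
Since $\cost_\Lambda(u_i,u_{i-1})>C\eps$, it follows from \eqref{eq:afford}, for large enough $C$, that
\begin{equation}\label{eq:pays}
   \sum_w\mu(w)c_i(w)\ge\eps\qquad(i\ge1)\enspace.
\end{equation}

Now fix $w$ and let $y=\|wz\|$. If $y=0$, then all $c_i(w)$ vanish. Otherwise put $\psi=\max\{\eta,\|e-(w-z)/y\|\}\le2$. The distance from $w$ to the ray $\{p(x):x\ge0\}$ is at least $\frac y2\|e-(w-z)/y\|$, and one of $x_i$ and $\|p(x_i)w\|$ is at least $y/2$. So $M_i\ge y\psi/2$. The function $F$ is nondecreasing and $2$-Lipschitz, with values in $[-y,y]$, so the numerators sum to at most $\min\{2y,4R\}$. Therefore
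\begin{equation}\label{eq:uncapped}
   \sum_ic_i(w)=O\bigl(\min\{1,R/y\}/\psi\bigr)\enspace.
\end{equation}
When $\Lambda=1$ we have the better bound
\begin{equation}\label{eq:capped}
   \sum_ic_i(w)=O\bigl(\min\{1,R/y\}\log(4/\psi)\bigr)\enspace.
\end{equation}
If $y\ge4R$, this holds because every $M_i\ge y/2$. Otherwise, consider the indices with $\rho\le M_i<2\rho$ for some $\rho$. Their values $x_i$ lie in an interval of length $4\rho$, which contains $[x_{i-1},x_i]$ for all of them but the first. They therefore contribute at most $1+8$. There are $O(\log(4/\psi))$ dyadic ranges between $y\psi/2$ and $y$, and the indices with $M_i\ge y$ contribute at most $2$. This proves \eqref{eq:capped}.

\paragraph{All Axes.}
For $s\ge\eta$, there are $O((s/\eta)^{d-1})$ axes with $\psi\le s$. Summing \eqref{eq:uncapped} or \eqref{eq:capped} over all axes thus gives $O(\kappa\eta^{1-d}\min\{1,R/y\})$. Let $u^*$ be a point of the group with $r_t(u^*)=R$. Then $\delta(u^*)=\eta R$ and $D(u^*,w)\le y+2R$. By \eqref{eq:afford},
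\[
  \sum_w\mu(w)\min\Bigl\{1,\frac R{\|wz\|}\Bigr\}
  \le\frac3\eta\sum_w\mu(w)\frac{\delta(u^*)}{D(u^*,w)}=O(\eps/\eta)\enspace.
\]
Comparing with \eqref{eq:pays}, the group has $O(\kappa\eta^{-d})$ hubs in addition to the $O(\eta^{1-d})$ that are first on their axes.
\end{proof}

\subsection{Highways}

The cost accounts for a detour at one end of a path. We next allow detours at both ends. Let $g:V\to H$, and put
\[
  r(u)=\|ug(u)\|,\qquad Y(u,w)=r(u)+\|g(u)g(w)\|+r(w)-\|uw\|\enspace.
\]
Call a pair \emph{far} if $\|uw\|\ge\max\{\delta(u),\delta(w)\}$, and \emph{close} otherwise. By \eqref{eq:afford}, the close pairs have measure $O(\eps)$.

\begin{lem}\label{lem:both}
If $\cost_\Lambda(u,g(u))=O(\eps)$ for all $u\in V$, then
\[
  \sum_{(u,w)\text{ far}}\mu(u)\mu(w)\min\Bigl\{\Lambda,\frac{Y(u,w)}{\|uw\|}\Bigr\}=O(\eps)\enspace.
\]
\end{lem}

\begin{proof}
First note that
\begin{equation}\label{eq:light}
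   \mu(B(u,r(u)/2))=O(\eps)\enspace.
\end{equation}
If $r(u)\le\delta(u)$, this follows from \eqref{eq:afford}. Otherwise each $w$ in the ball has $\dtr(u,g(u),w)\ge r(u)\ge D(u,w)$, and it follows from the hypothesis.

Take a far pair with $r(u)\ge r(w)$, and let $a=\dtr(u,g(u),w)$ and $b=\dtr(w,g(w),u)$. Suppose that $r(u)\le\|uw\|/4$. Let $e$ point from $u$ to $w$, and let $v_1,v_2,v_3$ be the steps of the path $u,g(u),g(w),w$. Then $\phi_e(v_1)\le a$ and $\phi_e(v_3)\le b$. For $i\in\{1,3\}$, the component of $v_i$ orthogonal to $e$ has squared length at most $2\|v_i\|\phi_e(v_i)\le\|uw\|\phi_e(v_i)/2$. Since $\langle v_2,e\rangle\ge\|uw\|/2$, inequality \eqref{eq:quadratic} gives $\phi_e(v_2)\le a+b$. Thus $Y\le2(a+b)$.

In all cases, the triangle inequality gives $Y\le a+2r(w)$. If $\|uw\|\le r(w)/2$, then $b\ge r(w)$, and again $Y\le2(a+b)$.

By hypothesis, the terms involving $a$ and $b$ contribute $O(\eps)$. It remains to sum $2r(w)/\|uw\|$ over pairs with $r(w)/2<\|uw\|<4r(u)$. Fix $w$ with $r(w)>0$, and let $\rho=2^ir(w)/2$ for an integer $i\ge0$. The relevant points $u$ with $\rho<\|uw\|\le2\rho$ have $r(u)>\rho/4$. They are covered by $O(1)$ balls of radius $\rho/8$ centered at such points, so by \eqref{eq:light} they have measure $O(\eps)$. They contribute $O(2^{-i}\eps)$, and we sum over $i$.
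\end{proof}

The \emph{highways} are the graph $G_H$ given by Theorem~\ref{thm:weighted} for the set $H$, where each hub $v$ has measure $\mu(g^{-1}(v))$. This graph has $O(|H|+\eps^{-(2d-2)})$ edges. Suppose that $G$ contains $G_H$ and that $\|ug(u)\|_G\le r(u)+O(\delta(u))$ for all $u$. Since $\ex_{G_H}\le1$ and $\|g(u)g(w)\|\le\|uw\|+Y(u,w)$, we obtain
\begin{equation}\label{eq:route}
  \ex_G(u,w)\le\ex_{G_H}(g(u),g(w))+O\Bigl(\frac{\delta(u)+\delta(w)}{\|uw\|}\Bigr)+\frac{2Y(u,w)}{\|uw\|}\enspace.
\end{equation}
Summed over far pairs, the first two terms contribute $O(\eps)$, by Theorem~\ref{thm:weighted} and \eqref{eq:afford}.

\subsection{Two Edges per Point}

\begin{thm}\label{thm:two}
For every set $V$ of $n$ points in $\R^d$, every $0<\gamma<1$, and every $1/n<\eps\le1/256$, there is a graph $G$ on $V$ with at most $(2+\gamma)n+O(\eps^{-(2d-2)})$ edges and $\asf(G)=1+O(\eps/\gamma)$.
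\end{thm}

\begin{proof}
Aronov et al.\ \cite{aronov} show that, for every integer $0\le k<n$, $V$ has an $O(n/(k+1))$-spanner with at most $n-1+k$ edges. Take this spanner with $k=\lfloor\gamma n\rfloor$. Let $g=h$ be the map from Lemma~\ref{lem:hubs} with $\Lambda=1$, and add the edges $ug(u)$ and the highways.

Every pair has $\ex_G(u,w)=O(1/\gamma)$, so the close pairs contribute $O(\eps/\gamma)$. For the same reason, the last term of \eqref{eq:route} can be replaced by $O(1/\gamma)\min\{1,Y(u,w)/\|uw\|\}$. Lemma~\ref{lem:both} now handles the far pairs.
\end{proof}

\subsection{One Edge per Point}

With fewer edges, we replace the spanner by a collection of small trees.

\begin{lem}\label{lem:tree}
Every finite $U\subset\R^d$ has a spanning tree $T$ in which all distances are $O(\diam U)$ and $\sum_{u\ne w}\|uw\|_T/\|uw\|=O(|U|^2)$.
\end{lem}

\begin{proof}
By \cite[Theorem~1]{abn}, there is an ultrametric $\pi$ on $U$ such that $\pi(u,w)\ge\|uw\|$ and the average of $\pi(u,w)/\|uw\|$ is $O(1)$. Truncate $\pi$ at $\diam U$ and round it up to powers of two; these properties persist. The relations $\pi\le2^i$ define nested partitions of $U$. Working upwards, choose the representative of each class among those of its subclasses, and join it to the others. Edges created at step $i$ have length at most $2^i$, so $\|uw\|_T\le4\pi(u,w)$.
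\end{proof}

\begin{thm}\label{thm:one}
For every set $V$ of $n$ points in $\R^d$ and every $1/n<\eps\le1/256$, there is a graph $G$ on $V$ with $\asf(G)=1+O(\eps)$ that has at most $n+O(\eps^{-2}\log(1/\eps))$ edges if $d=2$, and at most $n+O(\eps^{-(2d-2)})$ edges if $d\ge3$.
\end{thm}

\begin{proof}
Take $H$ and $h$ from Lemma~\ref{lem:hubs} with $\Lambda=\infty$. Choose $\omega\in[0,1)$ uniformly at random and let $k(u)=\lfloor\omega+\log\delta(u)\rfloor$. For each $k$, split the points with $k(u)=k$ into \emph{clusters}, using an independent, uniformly shifted grid of side $2^{k-2}/\sqrt d$. The cluster of $u$ has diameter at most $\delta(u)/2$. If $\|uw\|\le\delta(u)$, then $|\log\delta(u)-\log\delta(w)|=O(\|uw\|/\delta(u))$. Hence $u$ and $w$ lie in different clusters with probability $O(\|uw\|/\delta(u))$.

In each cluster, build the tree of Lemma~\ref{lem:tree}, choose a root $u'$, and add the edge $u'h(u')$. This uses at most $n$ edges in total. Set $g(u)=h(u')$ for every $u$ in the cluster, and add the highways. The number of edges is as claimed.

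For every outcome we have $\|ug(u)\|_G\le r(u)+O(\delta(u))$. We also have $D(u',w)\le\frac32D(u,w)$ and $\dtr(u,g(u),w)\le\dtr(u',h(u'),w)+\delta(u)$. By \eqref{eq:afford}, $\cost_\infty(u,g(u))=O(\eps)$. We now bound the expectation of $\ex_\mu(G)$.

\paragraph{Type 1 Pairs: in one cluster.}
Each cluster $U$ has measure $O(\eps)$ by \eqref{eq:afford}. These pairs contribute $O(\sum_U\mu(U)^2)=O(\eps)$.

\paragraph{Type 2 Pairs: far.}
These contribute $O(\eps)$, by \eqref{eq:route} and Lemma~\ref{lem:both}.

\paragraph{Type 3 Pairs: close, but in different clusters.}
By symmetry, assume that $w\in B:=B(u,\delta(u))$. Let $v$ maximize $\|vh(v)\|$ over $V\cap B(u,2\delta(u))$, and put $M=\delta(u)+\|vh(v)\|$. This number does not depend on the random choices. The roots of both clusters lie in $B(u,2\delta(u))$, so $Y(u,w)\le2r(u)+2r(w)=O(M)$. By \eqref{eq:route}, $\ex_G(u,w)=O(M/\|uw\|)$. Multiplying by the probability of separation and summing over $w$, the expected contribution for fixed $u$ is $O(\mu(u)\mu(B)M/\delta(u))$.

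Every $w\in B$ has $D(v,w)\le3\delta(u)$ and $\dtr(v,h(v),w)\ge2\|vh(v)\|-6\delta(u)$. Since $\cost_\infty(v,h(v))$ and $\mu(B)$ are both $O(\eps)$, we get $\mu(B)M/\delta(u)=O(\eps)$.

The expectation of $\ex_\mu(G)$ is therefore $O(\eps)$, and some outcome gives the required graph.
\end{proof}

\paragraph{Finishing Up.}
The upper bounds in Theorem~\ref{thm:main} follow. Let $C$, $C'$, and $m_0$ be sufficiently large constants, chosen in this order.
\begin{enumerate}
\item If $m\ge Cn$, use Theorem~\ref{thm:weighted} with $\eps=C'm^{-1/(2d-2)}$.
\item If $m_0\le m<Cn$, use Theorem~\ref{thm:one}, with $\eps=C'm^{-1/(2d-2)}$ for $d\ge3$ and $\eps=C'\sqrt{\log m/m}$ for $d=2$.
\item If $d=2$ and $(1+\gamma)n\le m<Cn$, use instead Theorem~\ref{thm:two}, with $\gamma/2$ and $\eps=C'/\sqrt m$.
\item If $m<m_0$, use Lemma~\ref{lem:tree}.
\end{enumerate}

\section{Lower Bounds}\label{sec:lower}

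Since $a_d(n,m)$ is nonincreasing in $m$, we may assume that $m$ exceeds any given constant. The following lemma lets us work with weighted sites.

\begin{lem}\label{lem:clone}
Let $Z\subset\R^d$ be finite, and let $\mu(z)=n_z/n$ for positive integers $n_z$ with sum $n$. If every connected graph $\Gamma$ on $Z$ with at most $|Z|-1+m$ edges has $\ex_\mu(\Gamma)\ge b$, then $a_d(n,m)\ge\min\{1,b\}$.
\end{lem}

\begin{proof}
Replace each site $z$ by a cluster of $n_z$ points in $B(z,\tau)$. Let $G$ be a connected graph on these points with at most $n-1+m$ edges. In this proof, constants may depend on $Z$ and $n$. If some cluster induces a disconnected subgraph, then some pair has stretch $\Omega(1/\tau)$, so $\asf(G)>2$ for small $\tau$.

Otherwise, at least $n-|Z|$ edges lie inside clusters. Contracting the clusters gives a connected graph $\Gamma$ on $Z$ with at most $|Z|-1+m$ edges. The stretch in $G$ of a pair from different clusters is at least $1-O(\tau)$ times the stretch of their sites in $\Gamma$. So $\asf(G)-1\ge b-O(\tau)$. Let $\tau\to0$.
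\end{proof}

The first bound uses the parallel grids of \cite{dms,bms}.

\begin{thm}\label{thm:grids}
There is a $c=c(d)>0$ such that $a_d(n,m)=\Omega(m^{-1/(2d-2)})$ for large $n$ and $2\le m\le cn^2$.
\end{thm}

\begin{proof}
Let $k$ be the least positive integer for which $N=k^{d-1}$ satisfies $N^2\ge2(m+2N)$. Then $k=\Theta(m^{1/(2d-2)})$, and $2N\le n$ if $c$ is small. Let
\[
  Z=\{0,2\sqrt dk\}\times\{1,\ldots,k\}^{d-1}\enspace,
\]
with multiplicities as equal as possible. Each site has measure at least $1/(4N)$.

In a graph with at most $2N-1+m$ edges, at least $N^2/2$ pairs $u,w$ from opposite grids are nonadjacent. A path from $u$ to $w$ contains an edge $ab$ from the grid of $u$ to that of $w$, and $\|ua\|+\|bw\|\ge1$. The function $v\mapsto\sqrt{4dk^2+\|v\|^2}$ is $\frac12$-Lipschitz for $\|v\|\le\sqrt dk$, so $\|ab\|\ge\|uw\|-\frac12(\|ua\|+\|bw\|)$. The path therefore has length at least $\|uw\|+\frac12$, while $\|uw\|=O(k)$. Thus $\ex_\mu=\Omega(1/k)$, and Lemma~\ref{lem:clone} applies.
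\end{proof}

The second bound shows that the logarithm in Theorem~\ref{thm:one} is necessary. In the example, almost every point needs one edge towards the center and another towards its neighbours.

\begin{thm}\label{thm:circles}
For fixed $\gamma\in(0,1)$, large $n$, and $2\le m\le(1-\gamma)n$, we have $a_2(n,m)=\Omega(\sqrt{\log m/m})$.
\end{thm}

\begin{proof}
Let $k$ be the least positive integer for which $N=k\lceil k\log k\rceil$ satisfies $m\le(1-\gamma/2)N$. Then $k=\Theta(\sqrt{m/\log m})$. As $m\to\infty$ we have $N=(1+o(1))m/(1-\gamma/2)$, so we may assume that $N\le(1-\gamma/4)n$.

For $i=1,\ldots,\lceil k\log k\rceil$, place $k$ equally spaced sites on the circle of radius $2^i$ about the origin. Give each of these $N$ sites multiplicity $\lfloor(1-\gamma/4)n/N\rfloor$, and hence measure $\Omega(1/N)$. The origin is one further site and receives the remaining measure, which is at least $\gamma/4$. By Lemma~\ref{lem:clone}, it suffices to show that $\ex_\mu(\Gamma)=\Omega(1/k)$ for every connected graph $\Gamma$ on these sites with at most $N+m$ edges.

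Call a site on a circle \emph{direct} if it has a neighbour of smaller norm. Suppose that $u$ has norm $R$ and is not direct. Every path from $u$ to the origin begins with an edge of length at least $R/k$ to a site of norm at least $R$. So $\ex_\Gamma(u,0)\ge1/k$. If at least $\gamma N/4$ sites are not direct, we are done.

Otherwise, at least $(1-\gamma/4)N$ edges join sites of different norms. The number of edges within circles is then at most $m+\gamma N/4\le(1-\gamma/4)N$. These edges divide the $N$ sites into at least $\gamma N/4$ components, of which at most $\gamma N/8$ have more than $8/\gamma$ sites. So at least $\gamma N/8$ sites lie in components of size at most $8/\gamma$.

Let $u$ be such a site, of norm $R$, and let $w_j$ be the site $j$ steps clockwise from $u$. Then $\|uw_j\|\le2\pi Rj/k$. For all but at most $8/\gamma$ values of $j$, every path from $u$ to $w_j$ leaves the circle and so has length at least $R/2$. For these $j$, if $j\le k/(8\pi)$, then
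\[
   \ex_\Gamma(u,w_j)\ge\frac k{4\pi j}-1\ge\frac k{8\pi j}\enspace.
\]
For large $k$ these terms sum to $\Omega(k\log k)$. Summing over $u$ gives
$\ex_\mu(\Gamma)=\Omega(N\cdot k\log k/N^2)=\Omega(1/k)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

The proofs explain why the plane is exceptional. For accuracy $\eps$ we use about $\eps^{-d}$ hubs and $\eps^{-(2d-2)}$ highway edges. When $d\ge3$, the highways dominate. When $d=2$, the two counts agree, and an additional logarithmic factor appears unless there are enough edges for both a spanner and one link from each point to its hub.

\subsection{Open Problems}

Theorem~\ref{thm:main} does not cover $m>cn^2$. In the plane it locates the threshold but does not describe the transition, during which our upper and lower bounds differ by a factor of $O(\sqrt{\log n})$.

\begin{op}
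What is the order of $a_2(n,m)$ when $m=(1+o(1))n$?
\end{op}

Our theorems concern existence, whereas the constructions of \cite{dms,bms} come with near-linear time algorithms.

\begin{op}
Can a graph with $O(n)$ edges and average stretch factor $1+O(n^{-1/(2d-2)})$ be found in $O(n\log n)$ time?
\end{op}

\end{document}
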